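\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\ve{\varepsilon}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}

\begin{document}

\title[Diffusion processes and regular points]
{On diffusion processes and regular points for second-order
elliptic operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all strong Markov diffusion processes generated by a
nondivergence form uniformly elliptic operator $L$ with measurable
coefficients in $\bR^d$. They are in one-to-one correspondence with
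the nonnegative solutions of $L^*W=0$, taken up to a constant factor.
We also prove that the martingale problem for $L$ is well posed
if and only if all these processes have the same regular points.
For every $d\ge3$ we obtain an operator and a domain with a boundary
point that is regular for one process generated by this operator
and irregular for another.
\end{abstract}
\maketitle

\mysection{Introduction}

Fix $d\ge2$ and $\theta\in(0,1)$, and denote by $\bS_\theta$ the set of
symmetric $d\times d$ matrices with eigenvalues in
$[\theta,\theta^{-1}]$. This article is about operators
$$
L=a^{ij}(x)D_{ij},
$$
where $a:\bR^d\to\bS_\theta$ is only assumed to be Borel measurable.

If $a$ is Dini continuous, then $L$ and the Laplacian have the same
regular boundary points \cite{Kr67}; see \cite{DKK} for an extension
to Dini mean oscillation. For continuous $a$ regularity is decided
by P.~Bauman's version of Wiener's test \cite{Ba85}, and the answer
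may differ from the one for the Laplacian. Examples are due to
K.~Miller \cite{Mi} and to N.V.~Krylov and T.~Yastrzhembskiy \cite{KY}.

When $a$ is discontinuous inside the domain, even the definition of a
regular point requires a choice. In Section 7 of \cite{KY} it is given
in terms of a strong Markov process generated by $L$. Such a process
exists by the selection theorem of \cite{Kr73}. However,
N.~Nadirashvili \cite{Na} showed that it need not be unique if $d\ge3$
(see also \cite{Sa}). This leaves two questions.

\smallskip
(1) What are all the processes generated by $L$?

(2) Does the notion of a regular point depend on the process?
\smallskip

We answer both. The processes correspond bijectively to the rays in
the convex cone of nonnegative solutions of the linear equation
\begin{equation}\label{adj}
L^*W:=D_{ij}(a^{ij}W)=0\quad\text{in }\bR^d
\end{equation}
(Theorem \ref{thm1}). Thus one function $W$ carries all the information
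that is missing from the coefficients. As a consequence, every process
generated by $L$ is a limit of processes with smooth coefficients,
which are given by an explicit formula. The answer to the second
question is that regular points depend on the process {\em whenever\/}
the process is not unique (Theorem \ref{thm2}). In the notation of
\cite{KY}, where $L\not\to\Delta$ says that some boundary point is
regular for $L$ but not for $\Delta$, it can even happen that
$L\not\to L$ (Theorem \ref{thm3}).

The closest earlier work concerns equation \eqref{adj}. Its role in the
potential theory of $L$ was discovered by Bauman \cite{Ba84} and by
E.~Fabes and D.~Stroock \cite{FS}. For smooth $a$, L.~Escauriaza
\cite{Es} proved that the positive solution is unique up to a factor
and that the heat kernel has Gaussian bounds relative to it. That a
solution of a Fokker--Planck equation comes from {\em some\/} solution
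of the martingale problem is the superposition principle
(\cite{Ec}, \cite{Fi}), and we use its usual proof by mollification.
R.~Jensen \cite{Je} showed that each individual viscosity solution of
a Dirichlet problem for $L$ is a limit of solutions of smooth
equations. Uniqueness of a process with a given invariant measure has
been studied under Sobolev type assumptions on the coefficients; see
\cite{St} and \cite{BKRS}. The new point in Theorem \ref{thm1} is that
$W$ determines the process with no regularity of $a$ at all.
We know of no earlier result like Theorem \ref{thm2}.

\mysection{Generalities about diffusions and regular points}
\label{sec gen}

Unless stated otherwise, $N$ and $c$ are positive constants depending
only on $d$ and $\theta$, and $A\asymp B$ means $cB\le A\le NB$.
We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\tau_D$ for the
first exit time from $D$. Measures are Radon measures, $\mu(f)$ stands
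for $\int f\,d\mu$, and absolutely continuous measures are identified
with their densities.

A probability measure on $C([0,\infty),\bR^d)$ solves the martingale
problem from $x$ if $x_0=x$ and
$\psi(x_t)-\int_0^tL\psi(x_s)\,ds$ is a martingale for every
$\psi\in C_0^\infty$. The problem is {\em well posed\/} if there is
exactly one solution from each $x$. An {\em $L$-diffusion\/} is a
time-homogeneous strong Markov family $X=(P_x)_{x\in\bR^d}$ of
solutions. Its semigroup is $T_t$, its resolvent is $R_\lambda$, and
$R=R_1$. These kernels act on measures from the right. A nonzero
nonnegative measure $W$ is {\em invariant\/} if $WT_t=W$ for all $t$.

A point $p$ is {\em regular\/} for a Borel set $E$ relative to $X$ if
$$
P_p\big(\inf\{t>0:x_t\in E\}=0\big)=1.
$$
A point $p\in\partial G$ is a {\em regular boundary point\/} of a domain
$G$ if it is regular for $\bR^d\setminus G$; this is the notion from
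Section 7 of \cite{KY}. A point $p$ is {\em polar\/} if the process
started at any $z\ne p$ almost surely never visits $p$.

We need the following known facts.

(A) (See Chapter 2 of \cite{Kr80}, and \cite{KS}, \cite{Kr21}.)
For any solution of the martingale problem from $x$,
$$
P(\tau_{B_r(x)}\le t)\le Ne^{-r^2/(Nt)},\quad
E\tau_{B_r(x)}\asymp r^2,\quad
E\int_0^\infty e^{-t}|f(x_t)|\,dt\le N\|f\|_{L_d}.
$$
If $x\in\bar B_r(p)$, $\Gamma\subset B_r(p)$, and
$|\Gamma|\ge\gamma|B_r|$, then the expected time spent in $\Gamma$
before $r^2\wedge\tau_{B_{2r}(p)}$ is at least $c(\gamma)r^2$.
In particular, $R_\lambda f$ decays exponentially if $f$ is bounded
and has compact support.

(B) (The Krylov--Safonov estimates, proved for arbitrary
$L$-diffusions in \cite{Kr21}.) Call a bounded Borel function $u(s,x)$
caloric in a cylinder if $u(s,x)=E_xu(s-\tau,x_\tau)$, where $\tau$ is
the exit time of $(s-t,x_t)$ from any smaller cylinder. If $u\ge0$ is
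caloric in $(0,5r^2)\times B_{2r}(p)$, then
$$
u(s,x)\le Nu(s',x')\quad\text{for }x,x'\in B_r(p),\quad
r^2\le s\le2r^2,\quad 3r^2\le s'\le4r^2.
$$
This includes Harnack's inequality for harmonic (time-independent)
functions. For bounded $f$ the functions $T_tf$ and $R_\lambda f$ are
H\"older continuous, with bounds independent of $a$ and $X$.

(C) Let $a_n$ be smooth $\bS_\theta$-valued functions, each with bounded
derivatives, and let $a_n\to a$ a.e. Then a subsequence of the
corresponding diffusions converges to an $L$-diffusion: $P^n_x\to P_x$
weakly for all $x$, and $R^n_\lambda f\to R_\lambda f$ locally uniformly
for bounded continuous $f$. This is a standard consequence of
tightness, of the equicontinuity in (B), and of the $L_d$ estimate
in (A).

(D) Let $a$ be smooth. A positive solution $W$ of \eqref{adj} satisfies
a reverse H\"older inequality with exponent $d/(d-1)$ (\cite{FS}).
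Hence, for any ball $B$ and Borel $\Gamma\subset B$,
\begin{equation}\label{Ainf}
c\Big(\frac{|\Gamma|}{|B|}\Big)^{N}\le\frac{W(\Gamma)}{W(B)}
\le N\Big(\frac{|\Gamma|}{|B|}\Big)^{1/d}.
\end{equation}
If $|u|+|Lu|\le1$ in $B_2$, then $\|u\|_{C^c(B_{3/2})}\le N$
(\cite{KS}) and, by \cite{Li},
\begin{equation}\label{Lin}
|\{x\in B_1:|D^2u(x)|>t\}|\le Nt^{-c},\quad t>0.
\end{equation}

\mysection{Main results}

Let $\cW$ be the cone of nonzero nonnegative measures $W$ on $\bR^d$
such that $W(L\psi)=0$ for all $\psi\in C_0^\infty$. Fix an even
nonnegative $\eta\in C_0^\infty(B_1)$ with unit integral which is positive
on $\bar B_{1/2}$. Set $\eta_\ve(x)=\ve^{-d}\eta(x/\ve)$ and
$\mu^{(\ve)}=\mu*\eta_\ve$.

\begin{theorem}\label{thm1}
(i) Every $L$-diffusion has an invariant measure. It is unique up to a
constant factor and belongs to $\cW$.

(ii) Every $W\in\cW$ is invariant for exactly one $L$-diffusion.

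(iii) This $L$-diffusion is the limit as $\ve\downarrow0$, in the sense
of {\rm(C)}, of the diffusions with the smooth coefficients
\begin{equation}\label{aeps}
a_\ve=(aW)^{(\ve)}/W^{(\ve)} .
\end{equation}
\end{theorem}

\begin{remark}
Thus the $L$-diffusions are parametrized by the convex set
$\{W\in\cW:W(B_1)=1\}$. In particular, either there is only one of them
or there is a continuum.
\end{remark}

Write $X'\not\to X''$ if there are a Borel set and a point which is
regular for this set relative to $X'$ but not relative to $X''$.

\begin{theorem}\label{thm2}
Let $d\ge3$. The following statements are equivalent.

(i) The martingale problem for $L$ is well posed.

(ii) Any two elements of $\cW$ are proportional.

(iii) Every Borel set has the same regular points relative to all
$L$-diffusions.

If they fail, then there are $L$-diffusions $X^1,X^2$ such that
$X^1\not\to X^2$ and $X^2\not\to X^1$. If all points are polar for all
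$L$-diffusions, then (i)--(iii) are also equivalent to the following.

(iv) Every bounded domain has the same regular boundary points
relative to all $L$-diffusions.
\end{theorem}

\begin{remark}
All points are polar if, for instance, the ratio of the smallest to the
largest eigenvalue of $a(x)$ is always at least $1/(d-1)$, since then
$L\ln|x-p|\ge0$. We do not know whether (iv) implies (i) without
the polarity assumption.
\end{remark}

\begin{theorem}\label{thm3}
For any $d\ge3$ there are a uniformly elliptic operator $L$, two
$L$-diffusions, and a bounded domain $G$ with $0\in\partial G$, such that
the origin is a regular boundary point of $G$ relative to one of these
diffusions and an irregular one relative to the other.
\end{theorem}

\mysection{Auxiliary results}

The first lemma is the doubling property of \cite{Ba84} and \cite{FS}.

\begin{lemma}\label{doub}
Let $\lambda\ge0$ and let a measure $\rho\ge0$ satisfy
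$\rho(L\psi)\le\lambda\rho(\psi)$ for all nonnegative
$\psi\in C_0^\infty$. Then $\rho(B_{2r}(x))\le N\rho(B_r(x))$
whenever $\lambda r^2\le1$.
\end{lemma}

\begin{proof}
We may assume that $x=0$, $r=1$, and $\lambda\le1$. The assumption
extends to $\psi=(9-|x|^2)_+^m$, $m\ge3$. For large $m=m(d,\theta)$ the
function $L\psi-\psi$ is nonnegative outside $B_1$, greater than $1$ in
$B_2\setminus B_1$, and greater than $-N$ in $B_1$. It remains to
integrate it against $\rho$.
\end{proof}

In particular, every $W\in\cW$ has polynomial growth:
$W(B_r)\le Nr^NW(B_1)$ for $r\ge1$.

\begin{lemma}\label{sup}
Let $\lambda>0$, and let $\rho,\nu$ be nonzero nonnegative measures of
polynomial growth such that $\rho(\lambda\psi-L\psi)=\nu(\psi)$ for all
$\psi\in C_0^\infty$. Set $a_\ve=(a\rho)^{(\ve)}/\rho^{(\ve)}$.
Then $\rho$ is equivalent to Lebesgue measure, $a_\ve\to a$ a.e., and
$\rho=\nu R_\lambda$ for every $L$-diffusion obtained from the $a_\ve$
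by {\rm(C)}.
\end{lemma}

\begin{proof}
By Lemma \ref{doub}, for small $\ve$,
\begin{equation}\label{smooth}
\rho^{(\ve)}(x)\asymp\ve^{-d}\rho(B_\ve(x))>0,\quad
a_\ve\in\bS_\theta,\quad |D^ka_\ve|\le N_k\ve^{-k}.
\end{equation}
Let $L_\ve$ and $R^\ve_\lambda$ correspond to $a_\ve$. Mollifying the
equation gives $(\lambda-L_\ve^*)\rho^{(\ve)}=\nu^{(\ve)}$. For
$f\in C_0^\infty$ the function $R^\ve_\lambda f$ and its derivatives decay
exponentially, so it can be used as a test function. Hence
$\rho^{(\ve)}=\nu^{(\ve)}R^\ve_\lambda$.

By (A), for $\Gamma$ in a fixed ball, $\rho^{(\ve)}(\Gamma)$ is bounded
above by a constant times $|\Gamma|^{1/d}$, and bounded below by a
positive quantity if $|\Gamma|>0$, both uniformly in $\ve$. Letting
$\ve\downarrow0$, with open $\Gamma$ in the first bound and compact
$\Gamma$ in the second, we see that $\rho$ is equivalent to Lebesgue
measure. Therefore $a_\ve\to a$ a.e., and we can pass to the limit in
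$\rho^{(\ve)}(f)=\nu^{(\ve)}(R^\ve_\lambda f)$.
\end{proof}

\begin{remark}\label{inv}
If $W$ has polynomial growth and $WR=W$, then $W$ is invariant. Indeed,
for $f\in C_0^\infty$ the function $m(t)=W(T_tf)$ satisfies
$m(t)=e^t\int_t^\infty e^{-s}m(s)\,ds$, so that $m'=0$. An invariant
measure belongs to $\cW$ because $R(\psi-L\psi)=\psi$.

For $W\in\cW$ we can apply Lemma \ref{sup} with $\lambda=1$ and
$\rho=\nu=W$. It follows that $W$ is invariant for every limit point of
the diffusions with coefficients \eqref{aeps}. Since
$L_\ve^*W^{(\ve)}=0$, it also follows that $W$ satisfies \eqref{Ainf}.
\end{remark}

\begin{lemma}\label{exist}
Every $L$-diffusion has an invariant measure.
\end{lemma}

\begin{proof}
Take $|x_n|=n$, $\lambda_n=n^{-2}$, and
$\mu_n=R_{\lambda_n}(x_n,\cdot)$. The total mass of $\mu_n$ is $n^2$,
and $\mu_n(B_{2n})\ge cn^2$ by (A). Lemma \ref{doub} applies to $\mu_n$
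for radii up to $n$. Hence $c_n:=\mu_n(B_1)\ge cn^{-N}$ and
$\mu_n(B_r)\le Nr^Nc_n$ for all $r\ge1$. A subsequence of $\mu_n/c_n$
converges vaguely to a nonzero measure $W$ of polynomial growth.
The resolvent identity gives, for $f\in C_0^\infty$,
$$
\mu_n(f)=Rf(x_n)+(1-\lambda_n)\mu_n(Rf).
$$
The function $Rf$ is continuous and decays exponentially. Dividing by
$c_n$ and passing to the limit we get $WR=W$.
\end{proof}

For smooth coefficients the next lemma is due to Escauriaza \cite{Es}.
We need it for processes which are not yet known to be limits of
smooth ones.

\begin{lemma}\label{gauss}
Let $W$ be invariant for an $L$-diffusion. Then
$T_t(x,dy)=q_t(x,y)W(dy)$, where
\begin{equation}\label{G}
\frac{c\,e^{-N|x-y|^2/t}}{W(B_{\sqrt t}(x))}\le q_t(x,y)\le
\frac{Ne^{-c|x-y|^2/t}}{W(B_{\sqrt t}(x))}.
\end{equation}
If $D=B_{2r}(p)$ and $g_D(x,y)W(dy)$ is the expected occupation measure
before $\tau_D$, then for $x\in\bar B_r(p)$ and a.e.\ $y\in B_r(p)$
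\begin{equation}\label{green}
g_D(x,y)\asymp\int_{|x-y|}^{4r}\frac{t\,dt}{W(B_t(x))}.
\end{equation}
Any other invariant measure is a multiple of $W$.
\end{lemma}

\begin{proof}
Take $t=r^2$, $\Gamma\subset B_r(y)$, and $u(s,z)=T_s(z,\Gamma)$. We
claim that, for all $z$,
\begin{equation}\label{tail}
u(t,z)\le Ne^{-c|z-y|^2/t}u(2t,y).
\end{equation}
For $|z-y|\le2r$ this follows from (B). If $|z-y|=2r$, then $u$, extended
by zero for $s<0$, is caloric in $\bR\times B_r(z)$. Therefore
$u(s,z)\le Nu(3t/2,z)\le Nu(2t,y)$ for all $s\le t$. For $|z-y|>2r$ we
now stop the process on $\partial B_{2r}(y)$ and use (A). This proves
\eqref{tail}.

Integrating \eqref{tail} against $W$ and using invariance and doubling,
we find $W(\Gamma)\le Nu(2t,y)W(B_r(y))$. On the other hand,
$u(2t,y)\le Nu(3t,z)$ for $z\in B_r(y)$, and integrating in $z$ yields
the opposite inequality. Thus
$$
u(2t,y)\asymp W(\Gamma)/W(B_r(y)).
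$$
Together with \eqref{tail} this gives the upper bound in \eqref{G}.
The lower bound follows by the usual chain of Harnack inequalities,
$u(2t,y)\le Ne^{N|x-y|^2/t}u(3t,x)$. Doubling allows us to replace
$B_r(y)$ with $B_r(x)$.

Let $q^D_t$ be the density of the killed process. We have
$q^D_t\le q_t$, and $q^D_t\le Ne^{-ct/r^2}/W(D)$ for $t\ge r^2$.
Integration in $t$ gives the upper bound in \eqref{green}.
By \eqref{G} and the strong Markov property at $\tau_D$, we have
$q_t^D\ge q_t/2$ if $|x-y|^2\le t\le cr^2$. This gives the lower bound
when $|x-y|/r$ is small. In the remaining case the integral in
\eqref{green} is of order $r^2/W(D)$, and we use that, by (A), the process
comes close to $y$ before $\tau_D$ with probability at least $c$.

Finally, let $W'$ be another invariant measure. By \eqref{G} with $x=0$
and $t=r^2$ we have $W/W(B_r)\asymp W'/W'(B_r)$ in $B_r$, for every $r$.
Hence $W/W(B_1)\asymp W'/W'(B_1)$ in $\bR^d$. Let $\kappa$ be the largest
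number for which $W'\ge\kappa W$. If $W'-\kappa W$ were nonzero, it would
be invariant and would dominate a positive multiple of $W$, which is
impossible.
\end{proof}

\mysection{Proof of Theorem \protect\ref{thm1}}

The main step is an estimate of the type of Meyers \cite{Me} with the
weight $W$. Without the weight even an $L_1$ bound for the gradient is
false (see \cite{LST}). We write
$\langle f\rangle_B=W(B)^{-1}\int_Bf\,dW$.

\begin{lemma}\label{meyers}
Let $a$ be smooth, $W\in\cW$, and let $u$ be a smooth function with
$|u|+|Lu|\le1$ in $\bR^d$. Then there is $q=q(d,\theta)>2$ such that
$\langle|Du|^q\rangle_{B_1(x)}\le N$ for all $x$.
\end{lemma}

\begin{proof}
{\em Step 1.} Take a standard cutoff function $\zeta$ for
$B_r(x)\subset B_{2r}(x)$ and expand the equality
$W\big(L[\zeta^2(u-u(x))^2]\big)=0$. By Young's inequality and doubling,
\begin{equation}\label{cacc}
\langle|Du|^2\rangle_{B_r(x)}^{1/2}\le
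Nr^{-1}\osc_{B_{2r}(x)}u+Nr\sup_{B_{2r}(x)}|Lu|.
\end{equation}

{\em Step 2.} Suppose that a smooth $v$ satisfies $|Lv|\le1$ in $B_2$,
$\osc_{B_1}v=1$, and $\osc_{B_2}v\le N_0$. We show that
$\langle|Dv|\rangle_{B_2}\ge c$. In this step the constants also depend on
$N_0$. We slide paraboloids as in \cite{Sav}. For $y\in B_1$ set
$$
m(y)=\min_{x\in\bar B_2}\big(v(x)+k|x-y|^2\big).
$$
By the H\"older estimate in (D) we can fix $k=k(d,\theta,N_0)$ so that
all minimum points lie in $B_{3/2}$ and $v-1/4\le m\le v$ in $B_1$.
The function $m$ has Lipschitz constant at most $6k$ and oscillation at
least $3/4$. By Poincar\'e's inequality $\int_{B_1}|Dm|\,dy\ge c$, and
hence the set $Y=\{y\in B_1:|Dm(y)|\ge c\}$ has measure at least $c$.

If $x$ is a minimum point for $y\in Y$, then
$$
y=x+Dv(x)/(2k),\quad Dv(x)=Dm(y),\quad D^2v(x)\ge-2kI.
$$
Since $Lv\le1$, we have $|D^2v(x)|\le N$. So the map
$x\mapsto x+Dv(x)/(2k)$ has a bounded Jacobian on the set of these points,
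and the area formula gives $|\{x\in B_2:|Dv|\ge c\}|\ge c$.
The claim follows from \eqref{Ainf}.

{\em Step 3.} We prove that, for any ball,
\begin{equation}\label{osc}
\osc_{B_r(x)}u\le Nr\langle|Du|\rangle_{B_{4r}(x)}+Nr^2.
\end{equation}
By doubling there is $K=K(d,\theta)$ such that
$W(B_{4r}(x))\le N(r/s)^KW(B_{2s}(y))$ whenever
$B_{4s}(y)\subset B_{4r}(x)$. Among such pairs $(s,y)$ choose one that
maximizes $s^K\osc_{B_s(y)}u$. Every ball of radius $s/2$ with center in
$B_{2s}(y)$ is a competitor. Hence
$\osc_{B_{2s}(y)}u\le5\cdot2^K\osc_{B_s(y)}u$. Either
$\osc_{B_s(y)}u\le s^2$, or Step 2 applies after rescaling. In both cases
$$
\osc_{B_s(y)}u\le Ns\langle|Du|\rangle_{B_{2s}(y)}+s^2
\le N(r/s)^K\big(r\langle|Du|\rangle_{B_{4r}(x)}+r^2\big).
$$
Since $r^K\osc_{B_r(x)}u\le s^K\osc_{B_s(y)}u$, we get \eqref{osc}.

{\em Step 4.} Set $g=1+|Du|$. For $r\le1$, \eqref{cacc} and \eqref{osc} give
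$$
\langle g^2\rangle^{1/2}_{B_r(x)}\le N\langle g\rangle_{B_{8r}(x)}.
$$
The same holds for $r\ge1$, because then the left-hand side is at most $N$
by \eqref{cacc} applied to unit balls. Gehring's lemma for doubling
measures (see Chapter 3 of \cite{BB}) says that such an inequality, valid
for all balls, implies
$\langle g^q\rangle^{1/q}_{B_r(x)}\le N\langle g^2\rangle^{1/2}_{B_{Nr}(x)}$
for some $q>2$ depending only on the constants in it and on the doubling
constant. It remains to take $r=1$.
\end{proof}

\begin{lemma}\label{hess}
Let $W\in\cW$, $f\in C_0^\infty$, and $u_\ve=R^\ve f$, where $R^\ve$
corresponds to \eqref{aeps}. Then
$$
\lim_{\ve\downarrow0}\ve^2\int|D^2u_\ve|^2W^{(\ve)}\,dx=0.
$$
\end{lemma}

\begin{proof}
We may assume that $|f|\le1/3$, so that $|u_\ve|+|L_\ve u_\ve|\le1$.
Averages are now taken with respect to $W^{(\ve)}$. By \eqref{smooth},
on balls of radius $2\ve$ the weight $W^{(\ve)}$ is comparable to a constant,
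and $|Da_\ve|\le N/\ve$. We apply the interior $W^2_s$ estimate on such balls
and sum over a covering. For $s=2$ and $s=q$ this gives
\begin{equation}\label{CZ}
\langle\ve^s|D^2u_\ve|^s\rangle_{B_1(x)}\le
N\langle|Du_\ve|^s+|L_\ve u_\ve|^s\rangle_{B_2(x)}.
\end{equation}
For $s=q$ the right-hand side is bounded by Lemma \ref{meyers}.
By \eqref{Lin} and \eqref{Ainf}, the part of $B_1(x)$ on which
$|D^2u_\ve|>\ve^{-1/2}$ has relative $W^{(\ve)}$-measure at most $N\ve^c$.
H\"older's inequality now yields
$$
I_\ve(x):=\langle\ve^2|D^2u_\ve|^2\rangle_{B_1(x)}\le N\ve^c.
$$
On the other hand, \eqref{CZ} with $s=2$, \eqref{cacc}, and (A) show that
$I_\ve(x)\le N(f)e^{-c|x|}$. Since $W^{(\ve)}$ has polynomial growth
uniformly in $\ve$, the assertion follows by summing over unit balls.
\end{proof}

{\bf Proof of Theorem \ref{thm1}}.
Assertion (i) is contained in Remark \ref{inv} and Lemmas \ref{exist} and
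\ref{gauss}. Existence in (ii) is in Remark \ref{inv}. By the same remark
and (C), assertion (iii) will follow from uniqueness in (ii).

Let $X$ be any $L$-diffusion for which $W$ is invariant. We are going to
prove that $R^\ve f\to Rf$ for $f\in C_0^\infty$. Since $R^\ve$ depends only
on $a$ and $W$, and $R$ determines $X$, this will finish the proof.

By invariance, $T_t$ and its adjoint $T_t^*$ are contractions in $L_2(W)$.
Take $g\in C_0^\infty$ and set $\rho=(gW)R$. Then $\rho=vW$, where
$v=\int_0^\infty e^{-t}T_t^*g\,dt$ is bounded. In $L_2(W)$ we have
$\|v\|\le\|g\|$ and $\|v-T_t^*v\|\le2t\|g\|$. Therefore
$$
\iint(v(y)-v(z))^2\,W(dy)T_t(y,dz)=2(v-T_t^*v,v)\le4t\|g\|^2.
$$
We take $t=\ve^2$ and use the lower bound in \eqref{G}:
\begin{equation}\label{KS}
\iint_{|y-z|\le2\ve}\frac{(v(y)-v(z))^2}{W(B_\ve(y))}\,W(dy)W(dz)
\le N\ve^2\|g\|^2.
\end{equation}

Next, put $v_\ve=\rho^{(\ve)}/W^{(\ve)}$ and consider the commutator
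$$
Q_\ve(x):=(a\rho)^{(\ve)}(x)-a_\ve(x)\rho^{(\ve)}(x)
=\int\eta_\ve(x-y)a(y)\big(v(y)-v_\ve(x)\big)\,W(dy).
$$
The number $v_\ve(x)$ is the mean of $v$ with respect to
$\eta_\ve(x-y)W(dy)$. By the Cauchy--Schwarz inequality,
$$
|Q_\ve(x)|^2\le N\iint\eta_\ve(x-y)\eta_\ve(x-z)(v(y)-v(z))^2\,W(dy)W(dz).
$$
Together with \eqref{smooth} and \eqref{KS} this implies
\begin{equation}\label{comm}
\int|Q_\ve|^2/W^{(\ve)}\,dx\le N\ve^2\|g\|^2.
\end{equation}

We have $\rho(\psi-L\psi)=W(g\psi)$. Take $\psi=u_\ve*\eta_\ve$, where
$u_\ve=R^\ve f$, and recall that $u_\ve-L_\ve u_\ve=f$. We obtain
$$
\int f\rho^{(\ve)}\,dx-\int u_\ve(gW)^{(\ve)}\,dx
=\int Q_\ve^{ij}D_{ij}u_\ve\,dx.
$$
By \eqref{comm} and Lemma \ref{hess} the right-hand side tends to zero.
The first term on the left tends to $\rho(f)=W(gRf)$. Since the $u_\ve$ are
bounded and equicontinuous, it follows that $W(gu_\ve)\to W(gRf)$ for
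every $g$, and then that $u_\ve\to Rf$ locally uniformly. The theorem is
proved. \qed

\mysection{Proof of Theorems \protect\ref{thm2} and \protect\ref{thm3}}

In this section $d\ge3$. Given a point $p$ and an $L$-diffusion, set
$r_j=4^{-j}$, $\tau_j=\tau_{B_{r_j}(p)}$, and
$$
h_r(E)=P_{p+2re_1}\big(x_t\text{ meets }E\cap\bar B_r(p)
\text{ before leaving }B_{8r}(p)\big).
$$
For diffusions $X^1,X^2$ we use the notation $W_i$, $R^i$, $h^i_r$, and so
on. We start with a probabilistic form of Wiener's test.

\begin{lemma}\label{wiener}
(i) If $\sum_jh_{r_j}(E)=\infty$, then $p$ is regular for $E$.

(ii) $P_p\big(x_t\in E\text{ for some }t\in[\tau_{j+1},\tau_j]\big)
\le Nh_{r_j}(E)$.
\end{lemma}

\begin{proof}
Let $u_j(x)$ be the probability defining $h_{r_j}(E)$, with the starting
point $x$. By Harnack's inequality $u_j\asymp h_{r_j}(E)$ on
$\partial B_{2r_j}(p)$. Since $8r_{j+1}=2r_j$, the strong Markov property
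shows that the process started at $p$ avoids $E$ at all positive times
before leaving $B_{8r_k}(p)$ with probability at most
$\prod_{j\ge k}(1-ch_{r_j}(E))$. This proves (i).

The probability in (ii) is at most $\bar u(p)$, where
$\bar u(x)=E_xu_j(x_{\tau_{j+1}})$. This function is harmonic in
$B_{r_{j+1}}(p)$ and $\bar u\le u_j$. Hence $\bar u(p)\le N\inf_Bu_j$,
where $B=\bar B_{r_{j+1}/2}(p)$. By (A), the process started at
$p+2r_je_1$ meets $B$ before leaving $B_{8r_j}(p)$ with probability at
least $c$. So $\inf_Bu_j\le Nh_{r_j}(E)$.
\end{proof}

After meeting $\bar B_\delta(y)$, the process spends on average a time of
at least $c\delta^2$ in $B_{2\delta}(y)$ before leaving this ball.
Therefore, if $B_{2\delta}(y)\subset D$,
\begin{equation}\label{ball}
P_x\big(x_t\text{ meets }\bar B_\delta(y)\text{ before }\tau_D\big)
\le N\delta^{-2}\int_{B_{2\delta}(y)}g_D(x,\cdot)\,dW.
\end{equation}

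The next lemma replaces a set on which $W_2/W_1$ is large with a cloud of
small balls. By \eqref{ball} the cloud is almost invisible to $X^1$, but it is
as visible to $X^2$ as the original set. Clouds of critical size are
familiar from homogenization in perforated domains \cite{CM}.

\begin{lemma}\label{cloud}
Let $X^1,X^2$ be $L$-diffusions, $M>0$, and let $K\subset\bar B_r(p)$ be
compact. Assume that each point of $K$ is the center of a ball $B$ of radius
at most $r/10$ with $W_2(B)>MW_1(B)$. Then there is a finite disjoint union
$F=\bigcup_l\bar B_{\delta_l}(y_l)$ such that each $B_{2\delta_l}(y_l)$ lies
in one of these balls and
$$
h^2_{4r}(F)\ge c\,h^2_r(K),\qquad
\sum_l\delta_l^{-2}W_1(B_{\delta_l}(y_l))\le NM^{-1}r^{-2}W_2(B_r(p)).
$$
\end{lemma}

\begin{proof}
We may assume that $p=0$, $r=1$, and $W_2(B_1)=1$. For a measure $\mu$ put
$$
\Pi\mu(y)=\int_0^{64}\frac{\mu(B_t(y))}{W_2(B_t(y))}\,t\,dt.
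$$
Let $\nu$ be the distribution of the point at which $X^2$, started at $2e_1$
and killed on $\partial B_8$, first meets $K$. Its mass is $h=h_1^2(K)$.
By the strong Markov property,
$\int g^2_{B_8}(x,\cdot)\,\nu(dx)\le g^2_{B_8}(2e_1,\cdot)$ a.e.
By \eqref{green} and doubling, $\Pi\nu\le N$ a.e.\ in $B_{3/2}$, and by Fatou's
lemma this holds everywhere in $B_{3/2}$.

From the given balls select finitely many disjoint ones,
$B^l=B_{s_l}(x_l)$, such that the balls $B_{3s_l}(x_l)$ cover $K$. Split $K$ into
disjoint Borel sets $K_l\subset B_{3s_l}(x_l)$, put $m_l=\nu(K_l)$, and discard
those $l$ for which $m_l=0$. The inequality $\Pi\nu(x_l)\le N$ gives
\begin{equation}\label{ml}
m_l\le Ns_l^{-2}W_2(B^l).
\end{equation}

There is a point $y_l\in B_{s_l/4}(x_l)$ such that, for all $t\le s_l/2$,
\begin{equation}\label{good}
W_1(B_t(y_l))\le N(t/s_l)^dW_1(B^l),\quad
W_2(B_t(y_l))\ge c(t/s_l)^dW_2(B^l).
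\end{equation}
Indeed, by the weak type estimate for maximal functions, if $N$ is large and
$c$ is small, the first inequality fails on a small fraction of $B^l$ in
Lebesgue measure. The second one fails on a small fraction in
$W_2$-measure, and hence, by \eqref{Ainf}, also in Lebesgue measure.

Define $\delta_l$ by
\begin{equation}\label{del}
\delta_l^{d-2}s_l^{-d}W_2(B^l)=c_0m_l.
\end{equation}
By \eqref{ml} we can fix $c_0=c_0(d,\theta)$ so that $\delta_l\le s_l/4$.
Set $F_l=\bar B_{\delta_l}(y_l)$ and $F=\bigcup F_l$. By \eqref{good} and
\eqref{del} we have $\delta_l^{-2}W_1(F_l)\le Nm_l/M$, which yields the second
inequality of the lemma.

To prove the first one, put $\mu=\sum_lm_lI_{F_l}W_2/W_2(F_l)$ and take
$y\in F_l$. If $B_t(y)$ meets $F_n$ and $t\ge s_n/2$, then $K_n\subset B_{8t}(y)$.
If $B_t(y)$ meets $F_n$ with $n\ne l$, then $t\ge s_n/2$ automatically. Hence
$$
\mu(B_t(y))\le\nu(B_{8t}(y))+
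m_l\min\Big(1,\frac{W_2(B_t(y))}{W_2(F_l)}\Big)I_{t\le s_l/2}.
$$
The first term contributes at most $N$ to $\Pi\mu(y)$. By doubling,
\eqref{good}, and \eqref{del}, the second one contributes at most
$$
\frac{m_l\delta_l^2}{W_2(F_l)}+
\frac{Nm_ls_l^d}{W_2(B^l)}\int_{\delta_l}^\infty t^{1-d}\,dt\le N.
$$
Now let $u(x)=\int g^2_{B_{32}}(x,y)\,\mu(dy)$. By \eqref{green}, $u\le N$ on $F$
and $u(8e_1)\ge ch$. Since $\mu$ is carried by $F$, the strong Markov property
gives $u(8e_1)\le h_4^2(F)\sup_Fu$. The lemma is proved.
\end{proof}

Assume from now on that there is more than one $L$-diffusion. We select two
special ones. There are $f\in C_0^\infty$ and a probability measure $\nu_0$,
whose density is at least a positive multiple of $(1+|x|)^{-d-1}$, such
that $\nu_0(Rf)$ is not the same for all $L$-diffusions. Let $\cR$ be the
set of all probability measures $\rho$ satisfying
$$
\rho(\psi-L\psi)=\nu_0(\psi),\quad\psi\in C_0^\infty.
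$$
By Lemma \ref{sup}, $\cR$ is precisely the set of measures $\nu_0R$, where $R$
runs over the resolvents of $L$-diffusions. By (A) it is tight and
bounded in $L_{d/(d-1)}$, and thus it is weakly compact in that space.
Choose $L$-diffusions $X^1$ and $X^2$ such that $\nu_0R^1$ maximizes and
$\nu_0R^2$ minimizes $\rho(f)$ over $\cR$. Set
$$
w=R^1f-R^2f,
$$
$$
U_M=\{x:W_2(B_s(x))>MW_1(B_s(x))\text{ for some }s\in(0,1]\}.
$$
The sets $U_M$ are open, and $W_2\le MW_1$ a.e.\ outside $U_M$.

\begin{lemma}\label{key}
Let $\nu$ be a finite nonnegative measure with compact support such that
$\nu R^2$ is bounded by a multiple of $W_2$. Let $T$ be the first time the
process enters $U_M$ or leaves a given ball. Then
$E^2_\nu e^{-T}w(x_T)=\nu(w)$.
\end{lemma}

\begin{proof}
In this proof the constants depend on all the data. Since $T=0$ for starting
points in $U_M$, we may assume that $\nu(U_M)=0$. Define
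$$
\rho(\Gamma)=E^2_\nu\int_0^Te^{-t}I_\Gamma(x_t)\,dt,\qquad
\nu'(\Gamma)=E_\nu^2e^{-T}I_\Gamma(x_T).
$$
Both measures have compact support in $\bR^d\setminus U_M$, and
$\rho+\nu'R^2=\nu R^2$. Hence $\rho\le NW_1$ and $\nu'R^2\le NW_2$.

By \eqref{G} there is $N_1$ such that $q^1_t(x,\cdot)\le Nq^2_{N_1t}(x,\cdot)$ for
$x\notin U_M$ and $t\le1$. For $t\ge1$, and for large $|y|$, we use the upper
bound in \eqref{G} directly. It follows that the densities of $\nu R^1$ and
$\nu'R^1$ are at most $Ne^{-c|y|}W_1(y)$. Thus the signed measure
$$
\sigma=\rho+\nu'R^1-\nu R^1
$$
satisfies $|\sigma|\le Ne^{-c|y|}W_1$. It has total mass zero, and
$\sigma(\psi-L\psi)=0$ for all $\psi\in C_0^\infty$.

By the lower bound in \eqref{G}, $\nu_0R^1\ge c(1+|y|)^{-N}W_1$. Therefore
$\nu_0R^1\pm\ve\sigma\in\cR$ for small $\ve$, and the choice of $X^1$ forces
$\sigma(f)=0$. This means that $\rho(f)+\nu'(R^1f)=\nu(R^1f)$. Subtracting the
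same equality for $R^2$ we get $\nu'(w)=\nu(w)$.
\end{proof}

The function $w$ is continuous, vanishes at infinity, and $\nu_0(w)>0$.
Let $p$ be a point at which it attains its positive maximum.

\begin{lemma}\label{thick}
For any positive numbers $M_j$ we have
$\sum_jh^2_{r_j}(U_{M_j})=\infty$.
\end{lemma}

\begin{proof}
Suppose that the series converges. For $j\ge1$ set
$$
T_j=\inf\{t\ge\tau_{j+1}:x_t\in U_{M_j}\}\wedge\tau_j,\qquad
T=\inf\{T_j:j\ge1,\ T_j<\tau_j\}\wedge\tau_1.
$$
By Lemma \ref{wiener} (ii) and the Borel--Cantelli lemma, $T>0$ $P_p^2$-a.s.
Consider the measure
$$
\nu(\Gamma)=E_p^2e^{-\tau_{j+1}}I_\Gamma(x_{\tau_{j+1}})I_{T\ge\tau_{j+1}}.
$$
The density of $\nu R^2$ with respect to $W_2$ is bounded by \eqref{G}: near $p$
because $\nu$ is carried by $\partial B_{r_{j+1}}(p)$, and away from $p$ because
$\nu R^2\le R^2(p,\cdot)$. On the event $\{T\ge\tau_{j+1}\}$ we have
$T\wedge\tau_j=T_j$. Hence Lemma \ref{key} and the strong Markov property
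show that
$$
E_p^2e^{-T\wedge\tau_j}w(x_{T\wedge\tau_j})
=E_p^2e^{-T\wedge\tau_{j+1}}w(x_{T\wedge\tau_{j+1}}).
$$
Letting $j\to\infty$ we find that $w(p)=E^2_pe^{-T}w(x_T)<w(p)$, which is a
contradiction.
\end{proof}

{\bf Proof of Theorem \ref{thm2}}.
By Theorem \ref{thm1}, (ii) says that there is only one $L$-diffusion. So (i)
implies (ii), and (ii) implies (iii) and (iv).

Suppose that (ii) holds and let $P$ solve the martingale problem from $x$. Apply
Lemma \ref{sup} with $\nu=\delta_x$ and
$\rho(\Gamma)=E\int_0^\infty e^{-\lambda t}I_\Gamma(x_t)\,dt$. We see that
$\rho=R_\lambda(x,\cdot)$ for all $\lambda>0$. Thus the one-dimensional
distributions of solutions are unique for each starting point, which implies
(i) (Section 6.2 of \cite{SV}).

Now suppose that (ii) fails, and take $X^1,X^2,p$ as above. We construct a set
$E$ for which $p$ is regular relative to $X^2$ but not relative to $X^1$.
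Replacing $f$ with $-f$ interchanges the two processes, so that we will also
have $X^1\not\to X^2$. Let $D=B_8(p)$.

{\em Case 1: $p$ is polar for $X^1$.} Set $E_0=\{p\}$ and choose
$\ve_j\in(0,r_j)$ so that
$h^2_{r_j}(\bar B_{\ve_j}(p))\le h^2_{r_j}(E_0)+2^{-j}$. By \eqref{green} there are
constants $A_j$ such that $g^1_D(p,y)\le A_j$ for a.e.\ $y$ with
$\ve_j/2\le|y-p|\le1$. Note that $X^1$ does not return to $p$ when started at
$p$ either, since $x_t\ne p$ a.s.\ for each $t>0$.

{\em Case 2: $p$ is not polar for $X^1$.} For some $z\ne p$, some large ball
$D'$ centered at $p$, and some $\kappa>0$, the strong Markov property gives
$\kappa g^1_{D'}(p,\cdot)\le g^1_{D'}(z,\cdot)$. The right-hand side is bounded
near $p$. So $g^1_D(p,\cdot)$ is bounded in $B_1(p)$. We let all $A_j$ be equal to
this bound and set $E_0=\emptyset$ and $\ve_j=0$.

In both cases, let $M_j$ be large numbers and choose compact sets
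$$
K_j\subset U_{M_j}\cap\{\ve_j\le|x-p|\le r_j\}
$$
on which $h^2_{r_j}$ takes at least half of its value on the $\sigma$-compact set
on the right. Then
\begin{equation}\label{split}
h^2_{r_j}(U_{M_j})\le h^2_{r_j}(E_0)+2^{-j}+2h^2_{r_j}(K_j).
\end{equation}
For $x\in\bar B_1(p)$ the radii $s$ in the definition of $U_M$ tend to zero
uniformly as $M\to\infty$. We take $M_j$ so large that these radii are less than
$r_j/10$ and, in Case 1, less than $\ve_j/2$. Lemma \ref{cloud}, applied to
$K_j$, gives a set $F_j\subset B_{2r_j}(p)$ with
$h^2_{r_{j-1}}(F_j)\ge c\,h^2_{r_j}(K_j)$. By \eqref{ball},
$$
P^1_p(x_t\text{ meets }F_j\text{ before }\tau_D)
\le NA_jM_j^{-1}r_j^{-2}W_2(B_{r_j}(p)).
$$
Since $A_j$ does not depend on $M_j$, we can also require the right-hand side
to be less than $2^{-j-1}$.

Put $E=E_0\cup\bigcup_{j\ge1}F_j$. By \eqref{split} and Lemma \ref{thick},
$\sum_jh^2_{r_j}(E)=\infty$. By Lemma \ref{wiener}, $p$ is regular for $E$ relative
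to $X^2$. At the same time, with $P^1_p$-probability at least $1/2$ the process
leaves $D$ without meeting $E$ at a positive time. Hence $p$ is not regular for
$E$ relative to $X^1$, and (iii) fails.

If all points are polar, then we are in Case 1 and $E$ is compact. Let $G$ be the
component of $D\setminus E$ that contains $D\setminus\bar B_1(p)$. The paths of
$X^1$ just mentioned stay in $G$ for $0<t<\tau_D$. So $p\in\partial G$ and $p$ is an
irregular boundary point relative to $X^1$. It is regular relative to $X^2$
because $E\cap G=\emptyset$. Thus (iv) fails, and the theorem is proved. \qed

\medskip
{\bf Proof of Theorem \ref{thm3}}.
By \cite{Na} (see also \cite{Sa}) there is an operator in $\bR^d$, with
coefficients $a$, whose martingale problem is not well posed. Take $X^1,X^2,p$
for this operator. By Lemma \ref{thick}, $\inf_Mh^2_{r_j}(U_M)>0$ for some $j$.
After a shift and a dilation we may assume that $p=0$ and $r_j=1$. From now on
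the constants may depend on $X^1,X^2$. Lemma \ref{cloud}, \eqref{ball}, and
\eqref{green} provide finite disjoint unions $F$ of closed balls in $B_2$ for which
\begin{equation}\label{F}
h_4^2(F)\ge c\quad\text{and}\quad h^1_4(F)\text{ is as small as we like.}
\end{equation}

We place copies of this picture near a polar point. Let $\ell_1=10^{-3}$,
$\ell_{n+1}=\ell_n^3$, and $S_n(x)=\ell_n(100e_1+x)$. Take
$\zeta\in C_0^\infty(B_{40})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{33}$. Let
$\tilde L$ have the coefficients
$$
\tilde a=I+\sum_n[\zeta(a-I)]\circ S_n^{-1}.
$$
The $n$th term vanishes outside $\{60\ell_n<|x|<140\ell_n\}$. In this formula keep
only the terms with $n\le1/\ve$, and replace $a$ with the coefficients
\eqref{aeps} built from $W_i$. By (C) and Theorem \ref{thm1} (iii), in the limit we
get an $\tilde L$-diffusion $\tilde X^i$ which, until it leaves $S_nB_{32}$, is a
rescaled copy of $X^i$.

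We have $\tilde L=\Delta$ for $140\ell_{n+1}<|x|<60\ell_n$. From the sphere
$|x|=30\ell_n$ the process reaches the inner boundary of this annulus before the
outer one with probability at most $N\ell_{n+1}/\ell_n$. Since $|x_t|$ is a
submartingale, from the outer boundary it leaves $B_1$ before returning to
$|x|=30\ell_n$ with probability at least $\ell_n$. Hence, from any point with
$|x|\ge30\ell_n$, the probability of visiting the origin before leaving $B_1$ is at
most $N\ell_{n+1}/\ell_n^2=N\ell_n$. It follows that the origin is polar for both
processes.

Before leaving $B_1$, the process $\tilde X^1$ makes a number of passages from
$\partial(S_nB_8)$ to $\partial(S_nB_{32})$ whose expectation is finite by (A).
By Harnack's inequality, it meets $S_nF$ during each passage with conditional
probability at most $Nh^1_4(F)$. So we can choose sets $F_n$ as in \eqref{F} such
that $\tilde X^1$, started at the origin, meets $S_nF_n$ before leaving $B_1$ with
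probability at most $2^{-n-1}$. Then the origin is an irregular boundary point of
the domain
$$
G=B_1\setminus\Big(\{0\}\cup\bigcup_nS_nF_n\Big)
$$
relative to $\tilde X^1$.

Finally, let $200\ell_n\le r_j\le800\ell_n$. By (A), the process $\tilde X^2$ started at
$2r_je_1$ reaches $S_nB_1(8e_1)$ before leaving $B_{8r_j}$ with probability at least
$c$. By \eqref{F} and Harnack's inequality, from there it meets $S_nF_n$ before
leaving $S_nB_{32}$ with probability at least $c$. Lemma \ref{wiener} shows that the
origin is regular relative to $\tilde X^2$. The theorem is proved. \qed

\mysection{Comments on some underlying ideas}

The examples in \cite{KY} use operators $L_\lambda$ whose radial part in the
variables $x'=(x_2,\dots,x_d)$ is $v_{rr}+\lambda(d-2)v_r/r$. For constant
$\lambda$ the corresponding solution of \eqref{adj} is
$W=|x'|^{(\lambda-1)(d-2)}$. From the point of view of \eqref{green}, a spine
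around the $x_1$-axis is seen differently by $L_\lambda$ and $\Delta$ because
$W$ tends to zero or to infinity on the axis. We use the same mechanism with
the ratio $W_2/W_1$ of two solutions of one equation in place of $W$.

This ratio cannot be computed, and a convexity argument takes the place of the
computation. If $X^1$ maximizes a linear functional, then no solution
of the adjoint resolvent equation that is dominated by the occupation measure
of $X^1$ can change the value of that functional. So a process $X^2$ can give
a different value only by visiting the places where $W_2/W_1$ is arbitrarily
large. At a point where the difference is maximal it has to visit them
immediately, and this is a statement about the regularity of that point.

As to Theorem \ref{thm1}, the commutator $Q_\ve$ is of the kind used by
R.~DiPerna and P.-L.~Lions \cite{DL}. Energy estimates only show that $Q_\ve$ is
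of order $\ve$ and $D^2u_\ve$ is of order $1/\ve$, so that their product is
bounded but not obviously small. Lemma \ref{meyers} prevents the energy of $u_\ve$
from concentrating on sets of small measure, and outside such sets the Hessian
is controlled by \eqref{Lin}.

\end{document}
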